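\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\borel}{{\mathbf{\Delta}_1^1}}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\pcantor}{{{}^\omega({}^\omega 2)}}
\newcommand{\Eu}{E_{\mathrm{u}}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\nx}{\mathrm{next}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\res}{\upharpoonright}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}

\begin{document}

\title{The J\'onsson Property for Quotients of Borel Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

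\begin{abstract}
A set $X$ is $n$-J\'onsson if every function from the injective $n$-tuples of $X$ into $X$ omits a value on the tuples from some subset in bijection with $X$. It is J\'onsson if the same holds for functions defined on injective tuples of all finite lengths.

Assume $\ZF + \AD$. Chan and Meehan proved that $\cantor/E_0$ is not $3$-J\'onsson. The same will be proved for the quotient of every nonsmooth equivalence relation which reduces to a countable product of $K_\sigma$ relations and relations induced by analytic P-ideals. The quotients of $E_1$ and $E_2$ are not even $2$-J\'onsson, while the quotient of $E_3$ is $2$-J\'onsson. In the other direction, the set of countable sets of reals is J\'onsson, and every Borel equivalence relation reduces to a Borel equivalence relation whose quotient is J\'onsson. These results answer several questions of Chan and Meehan.
\end{abstract}

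\maketitle

\section{Introduction}\label{introduction}

Under the axiom of determinacy, quotients of Polish spaces by $\borel$ equivalence relations have many different cardinalities, and partition properties of cardinals can be tested on them. This paper concerns the J\'onsson property.

Write $X \approx Y$ if there is a bijection between $X$ and $Y$. Let $[X]^n_=$ be the set of injective $n$-tuples from $X$, and let $[X]^{<\omega}_=$ be the union of these sets. The set $X$ has the \textit{$n$-J\'onsson property} if each $f : [X]^n_= \to X$ satisfies $f[[Y]^n_=] \neq X$ for some $Y \subseteq X$ with $Y \approx X$. The \textit{J\'onsson property} is the same assertion for functions on $[X]^{<\omega}_=$.

Holshouser and Jackson \cite{HJ} proved under determinacy that $\cantor$ is J\'onsson and that $\cantor/E_0$ is $2$-J\'onsson. Chan and Meehan \cite{CM} then proved in $\ZF + \AD$ that $\cantor/E_0$ is not $3$-J\'onsson. In the last section of \cite{CM} they asked whether the quotients of $E_1$, $E_2$, and $E_3$ are J\'onsson, and whether the quotient of $E_2$ is $2$-J\'onsson or $3$-J\'onsson. They also asked whether any set containing a copy of $\cantor/E_0$, and in particular any nonsmooth $\borel$ quotient, can be J\'onsson. All of these questions will be answered here.

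The first result extends their theorem from $E_0$ to a large class of relations. Define $\Eu$ on $W = {}^{\omega \times \omega}[0,1]$ by
$$u \ \Eu \ v \iff \lim_{n \to \infty} \ \sup_{t} |u(n,t) - v(n,t)| = 0.$$
The relations $\borel$ reducible to $\Eu$ are closed under countable products. They include all countable $\borel$ relations, all $K_\sigma$ relations, and all relations induced by analytic P-ideals (Fact \ref{scope}). In particular they include $E_0$, $E_1$, $E_2$, $E_3$, $E_\infty$, $c_0$, and $\ell^p$ for $1 \leq p \leq \infty$.

\medskip
\noindent\textbf{Theorem \ref{main}.} $(\ZF + \AD)$ If $\cantor/E_0$ injects into $X$ and $X$ injects into $W/\Eu$, then $X$ does not have the $3$-J\'onsson property.
\medskip

Hence a relation below $\Eu$ has a J\'onsson quotient exactly when it is bireducible with equality on $\cantor$. The proof also shows that no nonsmooth relation below $\Eu$ has the $3$-Mycielski property, which extends the corresponding result of \cite{CM} for $E_0$. For the three relations named in the questions, the least dimension in which the J\'onsson property fails can be found exactly.

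\medskip
\noindent\textbf{Theorems \ref{E1 theorem}, \ref{E2 theorem}, and \ref{E3 theorem}.} $(\ZF + \AD)$ The sets $\pcantor/E_1$ and $\cantor/E_2$ do not have the $2$-J\'onsson property. The set $\pcantor/E_3$ has the $2$-J\'onsson property but not the $3$-J\'onsson property.
\medskip

These results might suggest that a copy of $\cantor/E_0$ always destroys the J\'onsson property. It does not, and the upper bound in Theorem \ref{main} cannot be removed.

\medskip
\noindent\textbf{Theorem \ref{countable sets}.} $(\ZF + \AD)$ The set of nonempty countable subsets of $\cantor$ has the J\'onsson property.

\medskip
\noindent\textbf{Theorem \ref{cofinal}.} $(\ZF + \AD)$ Every surjective image of $\cantor$ injects into a J\'onsson set which is also a surjective image of $\cantor$. Every $\borel$ equivalence relation is $\borel$ reducible to a $\borel$ equivalence relation whose quotient is J\'onsson.
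\medskip

Some comments on earlier work are in order. Under $\AD$ and $V = L(\mathbb{R})$, all uncountable cardinals below $\Theta$ are J\'onsson \cite{JKSW}. Chan \cite{Chan} showed that $\mathbb{R} \times \kappa$ is J\'onsson for all $\kappa$ and that $(\mathbb{R}/E_0) \times \kappa$ is not $6$-J\'onsson for $\kappa < \Theta$. He remarked there that the quotients of $E_1$, $E_2$, and $E_3$ seem not to be J\'onsson, but that no witnessing functions had been constructed. Chan and Jackson \cite{CJ} treated wellordered unions of smooth quotients with countable classes, and Chan, Jackson, and Trang \cite{CJT} showed that $[\omega_1]^\omega$ is J\'onsson. All the J\'onsson sets just listed can be linearly ordered, so none contains a copy of $\cantor/E_0$. Related partition relations on $\borel$ quotients were studied by Conley \cite{Conley} for $E_0$ and by Clemens \cite{Clemens}, notably for $E_1$ and for equality of countable sets of reals.

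Several ideas are borrowed. Recording which member of a triple separates from the other two is the method of \cite{CM}; the work here is to make that record survive changes by $\Eu$. The argument for $E_2$ adapts the entropy method with which Odell and Schlumprecht \cite{OS} solved the distortion problem. The fusion for $E_3$ follows the one used by Holshouser and Jackson for $E_0$. Embedding countable sets of reals into dense sets of mutually generic reals goes back to Kanovei, Sabok, and Zapletal \cite[Theorem 6.24]{KSZ}; see also \cite{Shani}. The reduced powers in Theorem \ref{cofinal} are Louveau jumps \cite{Louveau}, and the choice of filter is modeled on Rosendal's cofinal family of ideals \cite{Rosendal}.

Section \ref{basic} collects notation and standard facts. Section \ref{triples} proves Theorem \ref{main}. Sections \ref{E1 section}, \ref{E2 section}, and \ref{E3 section} deal with pairs for $E_1$, $E_2$, and $E_3$, respectively. Section \ref{positive} constructs the J\'onsson quotients, and Section \ref{conclusion} lists what remains open.

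\section{Basic Information}\label{basic}

The ambient theory is $\ZF + \AD$. Three consequences of $\AD$ are used (see \cite[Section 2]{CM}):
\begin{itemize}
\item countable choice for sets of reals;
\item the Baire property for all subsets of Polish spaces;
\item comeager uniformization: a relation between Polish spaces with nonempty sections is uniformized by a continuous function on some comeager set.
\end{itemize}
Dependent choice is not needed, since the recursions below choose from countable sets. The quoted theorems about definable sets hold in this setting by Shoenfield absoluteness, applied to $L[a]$ for a real $a$ coding the data.

\begin{definition}
$\mathscr{P}^n(X)$ is the set of $n$-element subsets of $X$. The \textit{classical $n$-J\'onsson property} is the $n$-J\'onsson property with $\mathscr{P}^n$ in place of $[\,\cdot\,]^n_=$.
\end{definition}

\begin{fact}\label{transfer}
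Suppose $\cantor$ injects into $X$ and surjects onto $X$.

(i) Suppose $P : \mathscr{P}^n(X) \to \cantor$ maps $\mathscr{P}^n(Y)$ onto $\cantor$ whenever $Y \subseteq X$ and $Y \approx X$. Then the classical $n$-J\'onsson property, the $n$-J\'onsson property, and the J\'onsson property all fail for $X$.

(ii) Suppose every $f : [X]^n_= \to \cantor$ has countable range on $[Y]^n_=$ for some $Y \subseteq X$ with $Y \approx X$. Then $X$ is $n$-J\'onsson. The same holds for $[X]^{<\omega}_=$ and the J\'onsson property.
\end{fact}

\begin{proof}
For (i), compose $P$ with a surjection onto $X$. For (ii), compose a given $X$-valued function with a surjection of $X$ onto $\cantor$.
\end{proof}

\begin{definition}
Points of $\cantor$ are identified with subsets of $\omega$, and $\tilde 0$, $\tilde 1$ are the constant sequences. Let $\mu(V) = \sum_{n \in V} \frac{1}{n+1}$. On $\cantor$, $x \ E_0 \ y$ means that $x \triangle y$ is finite, and $x \ E_2 \ y$ means that $\mu(x \triangle y) < \infty$.

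The $m$th term of a point of $\pcantor$ is its $m$th \textit{column}. Two points are $E_1$-related if all but finitely many of their columns are equal, and $E_3$-related if all corresponding columns are $E_0$-related.

By a fixed bijection of $\omega \times \omega$ with $\omega$, a point of $\pcantor$ is also regarded as a sequence of bits indexed by \textit{positions} $q \in \omega$. The column containing position $q$ is $\col(q)$, and the bijection is chosen so that $\col(q) \leq q$.
\end{definition}

\begin{fact}\label{zero one}
Let a countable group act by homeomorphisms on a Polish space so that every nonempty invariant open set is dense. Then every invariant function into $\cantor$ is constant on a comeager set.
\end{fact}

\begin{proof}
Apply the topological zero-one law \cite[Theorem 8.46]{Kechris} to each bit of the function.
\end{proof}

\begin{fact}\label{lifting}
Let $E$ be $E_0$, $E_1$, or $E_2$, and let $Z$ be its domain.

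(i) If $G \subseteq Z$ is comeager, then $E$ reduces continuously to $E \res G$.

(ii) Let $F$ be an equivalence relation on a Polish space, and let $Y$ be a set of $F$-classes into which $Z/E$ injects. Then there is a continuous reduction of $E$ to $F$ with range inside $\bigcup Y$.
\end{fact}

\begin{proof}
(i) There are $a \in Z$ and a partition of the positions into consecutive finite intervals $I_n$ so that $G$ contains each point agreeing with $a$ on infinitely many $I_n$. After merging intervals, the set $S = \bigcup_n I_{2n}$ has $\mu(S) = \infty$ and, in the case of $E_1$, meets every column infinitely often. All points agreeing with $a$ off $S$ belong to $G$.

For $E_0$, write the bits of $x$ along $S$. For $E_1$, write the $m$th column of $x$ along the part of $S$ in column $m$. For $E_2$, take disjoint finite sets $F_k \subseteq S$ with $|\mu(F_k) - \frac{1}{k+1}| < 2^{-k}$ and write $x(k)$ throughout $F_k$. In each case use the bits of $a$ at the remaining positions.

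(ii) Let $j : Z/E \to Y$ be injective. Comeager uniformization gives a continuous $\Psi$ on a comeager set with $\Psi(x) \in j([x]_E)$. Compose it with the map from (i).
\end{proof}

\begin{definition}
Fix an injection $\sigma \mapsto \#\sigma$ of ${}^{<\omega}2$ into the positive integers which gives longer strings larger values. For $r \in \cantor$, let $S_r = \{2^{\#(r \res l)} : l \in \omega\}$.
\end{definition}

\begin{fact}\label{sparse}
If $r \neq s$ and $b \in \omega$, then only finitely many $(z,z') \in S_r \times S_s$ satisfy $|z - z'| \leq b$.
\end{fact}

\begin{proof}
The set $S_r \cap S_s$ is finite, and only finitely many pairs of distinct powers of $2$ are within $b$ of each other.
\end{proof}

\section{Nonsmooth Quotients Below $\Eu$ Do Not Have the $3$-J\'onsson Property}\label{triples}

\begin{fact}\label{scope}
The following equivalence relations are $\borel$ reducible to $\Eu$.

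(i) Any relation on a Polish space defined by $\lim_n \sup_t d_{n,t}(x,y) = 0$, where the $d_{n,t}$ are continuous pseudometrics. An example is $c_0$.

(ii) All $K_\sigma$ equivalence relations and all countable $\borel$ equivalence relations.

(iii) The relation $x \triangle y \in I$, where $I$ is an analytic P-ideal containing the finite sets.

(iv) Countable products of relations $\borel$ reducible to $\Eu$.
\end{fact}

\begin{proof}
(i) Let $(q_i)$ be a dense sequence. Send $x$ to the array whose $n$th row lists the numbers $\min\{1, d_{n,t}(x,q_i)\}$ for $t,i \in \omega$. The uniform distance between the $n$th rows for $x$ and $y$ is $\min\{1, \sup_t d_{n,t}(x,y)\}$.

(ii) Every countable $\borel$ relation reduces to the shift relation of the free group on two generators \cite{DJK}, which is $K_\sigma$. Every $K_\sigma$ relation reduces to the relation $\sup_t |x(t) - y(t)| < \infty$ on ${}^\omega\mathbb{R}$ \cite{Rosendal}. For the latter use (i) with $d_{n,t}(x,y) = |x(t) - y(t)|/(n+1)$.

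(iii) By \cite{Solecki}, there is a lower semicontinuous submeasure $\varphi$ with $I = \{x : \lim_n \varphi(x \setminus n) = 0\}$. Use (i) with $d_{n,t}(x,y) = \min\{1,\varphi((x \triangle y) \cap [n,t))\}$.

(iv) Send $(u_k)_{k \in \omega} \in {}^\omega W$ to the array whose $n$th row lists the numbers $2^{-k}u_k(n,t)$ for $k,t \in \omega$.
\end{proof}

\begin{definition}
For $u,v \in W$ let
$$\rho_{n,t}(u,v) = \max\{|u(m,s) - v(m,s)| : n \leq m < t, \ s < t\},$$
where $\max \emptyset = 0$, and let $\rho_n = \sup_t \rho_{n,t}$. The $\rho_{n,t}$ are continuous pseudometrics, nonincreasing in $n$ and nondecreasing in $t$. Note that $u \ \Eu \ v$ if and only if $\rho_n(u,v) \to 0$.
\end{definition}

\begin{definition}\label{marks}
Let $y = (y_0,y_1,y_2) \in {}^3W$. If $\{i,j,l\} = \{0,1,2\}$, then \textit{side $i$} of $y$ at $(n,t)$ is $\rho_{n,t}(y_j,y_l)$.

Fix $\epsilon > 0$ and $n \in \omega$. Let $T$ be least so that some side at $(n,T)$ exceeds $3\epsilon$. If $T$ exists and side $i$ at $(n,T)$ is less than $\epsilon$, then $i$ is the \textit{$\epsilon$-mark} of $n$. By the triangle inequality, $n$ has at most one $\epsilon$-mark. The \textit{$\epsilon$-word} of $y$ is obtained by listing the marks in order of increasing $n$ and deleting immediate repetitions.

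For $r \in \cantor$, let $w_r \in {}^\omega 3$ be the word
$$(01)^{\#(r \res 0)}\, 2\, (01)^{\#(r \res 1)}\, 2\, (01)^{\#(r \res 2)}\, 2 \cdots.$$
The triple $y$ \textit{codes} $r$ if, for all sufficiently small rational $\epsilon > 0$, its $\epsilon$-word is infinite and has a tail which is a tail of $w_r$ up to a permutation of the three letters.
\end{definition}

Consecutive letters of $w_r$ are distinct. In any tail of $w_r$, only the letter $2$ occurs with unbounded gaps, and these gaps determine $r$. So a triple codes at most one real. Reordering the triple does not change the real it codes.

\begin{lemma}\label{triple coding}
Let $\Phi : \cantor \to W$ be a continuous reduction of $E_0$ to $\Eu$, and let $r \in \cantor$. There are pairwise $E_0$-inequivalent $x_0,x_1,x_2$ so that every triple $y$ with $y_i \ \Eu \ \Phi(x_i)$ for $i < 3$ codes $r$.
\end{lemma}

\begin{proof}
Let $w = w_r$. For $x,x' \in \cantor$, write $\rho_{n,t}(x,x')$ and $\rho_n(x,x')$ for the distances between $\Phi(x)$ and $\Phi(x')$. Let $D = [\tilde 0]_{E_0}$, and fix $\delta$ with $0 < \delta < \lim_n \rho_n(\tilde 0,\tilde 1)$. For $x \in D$ and $n \in \omega$, the set $\{x' : \rho_n(x,x') > \delta\}$ is open and contains $[\tilde 1]_{E_0}$. Therefore its intersection with $D$ is dense.

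Let $x^0 = (\tilde 0,\tilde 0,\tilde 0)$. Given $x^k \in {}^3D$, choose integers $n_k$, $t_k$, $L_k$, each larger than its predecessor, and then $x^{k+1} \in {}^3D$, so that for all $i,j < 3$:
\begin{enumerate}
\item $\rho_{n_k}(x^k_i,x^k_j) < 2^{-k}$.
\item $\rho_n(x^k_i,x^k_j) < \rho_{n,t_k}(x^k_i,x^k_j) + 2^{-k}$ for all $n \leq n_k$.
\item $\rho_{0,t_k}(x,x') < 2^{-k}$ whenever $x \res L_k = x' \res L_k$.
\item $x^{k+1}_i = x^k_i$ if $i \neq w(k)$. If $i = w(k)$, then $x^{k+1}_i \res L_k = x^k_i \res L_k$ and $\rho_{n_k}(x^{k+1}_i,x^k_i) > \delta$.
\end{enumerate}
Here (1) is possible because $D$ is a single class, (3) by uniform continuity, and (4) by the density just noted. Let $x_i = \lim_k x^k_i$, so that $x_i \res L_k = x^k_i \res L_k$.

Fix $y$ with $y_i \ \Eu \ \Phi(x_i)$, and consider $n \in [n_k,n_{k+1}]$. Below, $o(1)$ denotes a quantity which tends to $0$ as $k \to \infty$, uniformly in such $n$. For $k' \in \{k+1,k+2\}$, (3) gives
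$$\rho_{n,t_{k'}}(y_i,\Phi(x^{k'}_i)) \leq \rho_{n_k}(y_i,\Phi(x_i)) + 2^{-k'} = o(1).$$
Together with (2), this yields
$$\rho_{n,t_{k'}}(y_i,y_j) = \rho_n(x_i^{k'},x_j^{k'}) + o(1).$$

Let $a = w(k)$, let $b = w(k+1)$, and let $c$ be the third letter. Write $A(t)$, $B(t)$, $C(t)$ for sides $a$, $b$, $c$ of $y$ at $(n,t)$. Put $\beta(n) = \rho_n(x_a^{k+1},x_c^{k+1})$. Only coordinate $a$ moves in passing to $x^{k+1}$, and only coordinate $b$ moves in passing to $x^{k+2}$. So (1), (4), and the triangle inequality give
\begin{gather*}
A(t_{k+1}) = o(1), \qquad B(t_{k+1}) = \beta(n) + o(1), \qquad C(t_{k+1}) = \beta(n) + o(1), \\
A(t_{k+2}) > \delta - o(1), \qquad B(t_{k+2}) = \beta(n) + o(1), \qquad \beta(n_k) > \delta - o(1).
\end{gather*}
Taking $n = n_k$ shows that $\rho_{n_k}(y_i,y_j) > \delta - o(1)$ for all $i \neq j$. Hence the $x_i$ are pairwise inequivalent.

Fix $\epsilon < \delta/4$ and let $k$ be large. The time $T$ of Definition \ref{marks} exists and is at most $t_{k+2}$. Thus $B(T) \leq \beta(n) + o(1)$. If $T \leq t_{k+1}$, then $A(T) = o(1)$ and the mark of $n$ is $a$. This happens in particular for $n = n_k$. If $T > t_{k+1}$, then $B(T)$ and $C(T)$ are both at least $\beta(n) - o(1)$. There are now three observations.
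\begin{itemize}
\item The mark is not $c$. Otherwise $T > t_{k+1}$ and $B(T) \leq C(T) + o(1) < \epsilon + o(1)$, so no side exceeds $2\epsilon + o(1)$.
\item If the mark is $b$, then $T > t_{k+1}$, so $\beta(n) < \epsilon + o(1)$.
\item If the mark is $a$, then $B(T) > 2\epsilon$ by the triangle inequality, so $\beta(n) > 2\epsilon - o(1)$.
\end{itemize}
Since $\beta$ is nonincreasing, all marks $a$ in $[n_k,n_{k+1}]$ precede all marks $b$. The mark of $n_k$ is $a$, and the same argument at $k+1$ shows that the mark of $n_{k+1}$ is $b$. Therefore the $\epsilon$-word of $y$ shares a tail with $w$.
\end{proof}

\begin{theorem}\label{main}
$(\ZF + \AD)$ There is a function $P : \mathscr{P}^3(W/\Eu) \to \cantor$ so that $P[\mathscr{P}^3(Y)] = \cantor$ for every $Y \subseteq W/\Eu$ into which $\cantor/E_0$ injects.

Consequently, if $\cantor/E_0$ injects into $X$ and $X$ injects into $W/\Eu$, then $X$ has neither the $3$-J\'onsson property nor the classical $3$-J\'onsson property.
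\end{theorem}

\begin{proof}
Let $P$ of three classes be $r$ if every triple of representatives codes $r$, and $\tilde 0$ if there is no such $r$. The first statement follows from Fact \ref{lifting} and Lemma \ref{triple coding}.

For the second, assume $X \subseteq W/\Eu$. Then $X$ is a surjective image of $\cantor$, and every $Y \approx X$ contains a copy of $\cantor/E_0$, hence of $\cantor$. Apply Fact \ref{transfer}.
\end{proof}

\begin{corollary}
$(\ZF + \AD)$ Suppose $E \leq_\borel \Eu$. The quotient of $E$ is J\'onsson if and only if $E$ is $\borel$ bireducible with equality on $\cantor$.
\end{corollary}

\begin{proof}
If $E$ is not smooth, then $E_0 \leq_\borel E$ by \cite{HKL}, and Theorem \ref{main} applies. If $E$ is smooth, then either it has countably many classes or it is bireducible with equality on $\cantor$. In the second case the quotient is J\'onsson by \cite{HJ}. A nonempty finite set is clearly not J\'onsson, and the length function on tuples shows that $\omega$ is not.
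\end{proof}

An equivalence relation $E$ on a Polish space $Z$ has the \textit{$3$-Mycielski property} if every comeager subset of ${}^3Z$ contains all pairwise inequivalent triples from some $\borel$ set $A$ with $E \leq_\borel E \res A$. The next result does not use determinacy.

\begin{corollary}
No nonsmooth $E \leq_\borel \Eu$ has the $3$-Mycielski property.
\end{corollary}

\begin{proof}
Let $\Lambda$ reduce $E$ to $\Eu$. Let $B_r$ be the set of $(z_0,z_1,z_2)$ so that every $y$ with $y_i \ \Eu \ \Lambda(z_i)$ codes $r$. These sets are coanalytic and pairwise disjoint, so some $B_r$ is meager.

Suppose $E \leq_\borel E \res A$. By \cite{HKL} there is a $\borel$ reduction $\Psi$ of $E_0$ to $E \res A$. By Fact \ref{lifting}(i), one may assume that $\Lambda \circ \Psi$ is continuous. Lemma \ref{triple coding} then gives a pairwise inequivalent triple from $A$ in $B_r$.
\end{proof}

\section{$\pcantor/E_1$ Does Not Have the $2$-J\'onsson Property}\label{E1 section}

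The following comes from the proof of the Kechris--Louveau dichotomy \cite{KL}. It is a weak form of \cite[Fact 13.3]{CM}; see also \cite[Section 7.2.1]{KSZ}.

\begin{fact}\label{E1 structure}
Suppose $K \subseteq \pcantor$ is compact and $E_1 \leq_\borel E_1 \res K$. There are a continuous $\Phi : \pcantor \to K$ and a strictly increasing $\pi : \omega \to \omega$ with the following property. If $m$ is the last column in which $x$ and $y$ differ, then $\pi(m)$ is the last column in which $\Phi(x)$ and $\Phi(y)$ differ.
\end{fact}

\begin{definition}
Let $u,v \in \pcantor$ be $E_1$-inequivalent. For $p \in \omega$, let $\nx(p)$ be the least position $q$ with $\col(q) > p$ and $u(q) \neq v(q)$. Note that $\nx(p) > p$. The \textit{trace} of $(u,v)$ from $p$ is
$$\{i \in \omega : u(\nx^{i+1}(p)) = 1\}.$$
Two subsets of $\omega$ are \textit{similar} if one differs finitely from a translate of the other. The pair $(u,v)$ \textit{displays} $s \in \cantor$ if one of its traces is similar to $S_s$.
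\end{definition}

The traces from $p$ and from $\nx(p)$ are similar. Changing finitely many columns of $u$ and $v$ does not affect the traces from large $p$. So the set of reals displayed by $(u,v)$ depends only on the two $E_1$-classes and their order.

\begin{theorem}\label{E1 theorem}
$(\ZF + \AD)$ $\pcantor/E_1$ has neither the $2$-J\'onsson property nor the classical $2$-J\'onsson property.
\end{theorem}

\begin{proof}
If exactly one real $s$ is displayed by $(u,v)$ or by $(v,u)$, let $P(\{[u]_{E_1},[v]_{E_1}\})$ be the real $n \mapsto s(2n)$. Otherwise let it be $\tilde 0$. Fix $Y \subseteq \pcantor/E_1$ with $Y \approx \pcantor/E_1$. By Fact \ref{transfer}, it is enough to show that $P[\mathscr{P}^2(Y)] = \cantor$.

Facts \ref{lifting} and \ref{E1 structure} give $\Phi$ and $\pi$, with the range of $\Phi$ inside $\bigcup Y$. Let $e_q \in \pcantor$ have its only $1$ at position $q$, and let $u_0$ be the image under $\Phi$ of the point with all bits $0$.

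Increasing sequences $(m_k)$ and $(q_k)$ with $\col(q_k) = m_k$ will be chosen. Write $c_k = \pi(m_k)$, and let $D_k$ be the set of positions at which $\Phi(e_{q_k})$ differs from $u_0$. The last column meeting $D_k$ is $c_k$. Let $t_k$ be the least element of $D_k$ in that column. The requirements are:
\begin{enumerate}
\item $\min D_k > c_k$.
\item $c_{k+1} > t_k$.
\item The bits of $\Phi(x)$ at positions $\leq t_k$ depend only on the bits of $x$ at positions $< q_{k+1}$.
\end{enumerate}
At each step, first choose the column large enough for (2). Then choose a position in that column late enough for (1) and (3), using the uniform continuity of $\Phi$.

For $A \subseteq \omega$, let $x_A$ have its $1$'s exactly at the positions $q_k$ with $k \in A$. Suppose $k \geq 1$, $q \leq t_k$, and $\col(q) > c_{k-1}$. By (3), deleting from $A$ the elements above $k$ does not change $\Phi(x_A)(q)$. Deleting the elements below $k$ changes $x_A$ only in columns $\leq m_{k-1}$, so it does not change this bit either. Thus $\Phi(x_A)(q)$ equals $\Phi(e_{q_k})(q)$ if $k \in A$ and equals $u_0(q)$ otherwise.

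Let $u = \Phi(x_A)$ and $v = \Phi(x_{\omega \setminus A})$. It follows that $u$ and $v$ are inequivalent. It also follows that for $p \in [c_{k-1},c_k)$, $\nx(p)$ is the least element of $D_k$ in a column above $p$. This position does not depend on $A$, it belongs to $[c_k,c_{k+1})$ by (1) and (2), and
$$u(\nx(p)) \equiv u_0(\nx(p)) + \chi_A(k) \pmod 2.$$
For such $p$, define $N_p = \{k + i : u_0(\nx^{i+1}(p)) = 1\}$, which again does not depend on $A$. The trace of $(u,v)$ from $p$ is similar to $N_p \triangle A$, and the trace of $(v,u)$ from $p$ is its complement.

Let $\mathcal{B}$ be the countable family of the sets $N_p \triangle N_{c_0}$ for $p \geq c_0$, together with their complements. Given $s \in \cantor$, take $A = N_{c_0} \triangle S_s$. Up to similarity, the traces of $(u,v)$ and $(v,u)$ are the sets $S_s \triangle B$ for $B \in \mathcal{B}$. Since $\emptyset \in \mathcal{B}$, the real $s$ is displayed.

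Suppose some $S_s \triangle B$ is similar to $S_{s'}$ with $s' \neq s$. By Fact \ref{sparse}, $B$ differs finitely from the union of $S_s$ and a translate of $S_{s'}$. By the same fact, such a set almost contains $S_{s''}$ only if $s'' \in \{s,s'\}$. Hence each $B$ causes this for at most two reals $s$. So for all but countably many $s$, the associated pair and its reverse display only $s$. Any prescribed sequence of even-indexed bits is realized by such an $s$.
\end{proof}

\section{$\cantor/E_2$ Does Not Have the $2$-J\'onsson Property}\label{E2 section}

A pair of $E_2$-classes determines a sequence of weights up to a summable error. This section finds a statistic of such sequences which ignores summable errors but oscillates on every copy of $E_2$. This is a form of distortion of the sphere of $\ell^1$. The theorem of \cite{OS} does not apply directly, since only linear combinations with coefficients $0$ and $1$ are available, so the necessary estimates will be proved in full.

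For finite nonempty sets, $V < V'$ means $\max V < \min V'$.

\begin{fact}\label{E2 structure}
Suppose $Y \subseteq \cantor/E_2$ and $Y \approx \cantor/E_2$. There are $u \in \cantor$ and finite nonempty sets $V_0 < V_1 < \cdots$ with $\mu(V_k) \to 0$ and $\sum_k \mu(V_k) = \infty$, so that the class of $u \triangle \bigcup_{k \in B} V_k$ belongs to $Y$ for every $B \subseteq \omega$.
\end{fact}

\begin{proof}
By Fact \ref{lifting}, $\bigcup Y$ contains a compact set to whose restriction $E_2$ reduces. The structure theorem for such sets (\cite{Hjorth}; see \cite[Theorem 15.4.1]{Kanovei} and \cite[Fact 14.14]{CM}) gives a map $\Phi : \cantor \to \bigcup Y$ and a partition of $\omega$ into consecutive finite intervals $J_k$ so that, for all $x$, $y$, and $k$,
$$\left|\mu\big((\Phi(x) \triangle \Phi(y)) \cap J_k\big) - \frac{|x(k) - y(k)|}{k+1}\right| < 2^{-k-2}.$$
Let $u = \Phi(\tilde 0)$ and $V_k = (u \triangle \Phi(\tilde 1)) \cap J_k$. Then $u \triangle \bigcup_{k \in B} V_k$ is $E_2$-related to $\Phi(B)$.
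\end{proof}

\begin{definition}
A \textit{vector} is a finitely supported function $h : \omega \to [0,\infty)$. The $\ell^1$ norm is denoted by $\|\cdot\|$, and $h < h'$ means $\supp(h) < \supp(h')$. Logarithms have base $2$.

Let $K_0$ be the smallest set of vectors which contains $0$ and the unit coordinate vectors, and which contains $\frac{1}{2}(g_1 + \cdots + g_q)$ whenever $g_1 < \cdots < g_q$ belong to it and $q \leq \min\supp(g_1)$. Let $K$ be the convex hull of $K_0$. Define
$$\Omega(h) = \inf_{g \in K} \sum_{i \in \supp(h)} h(i) \log\frac{1}{g(i)}, \qquad \Gamma(h_1,\dots,h_n) = \Omega\Big(\sum_i h_i\Big) - \sum_i \Omega(h_i).$$
\end{definition}

The set $K$ is the positive part of the usual norming set for Tsirelson's space \cite{FJ}, and $-\Omega$ is the associated entropy function of \cite{OS}. By induction, members of $K_0$ take values in $[0,1]$, and $K_0$ is closed under restriction to subsets of $\omega$. The same is then true of $K$. Expanding convex combinations shows that $K$ is closed under the operation defining $K_0$. Averages of unit vectors show that $0 \leq \Omega(h) < \infty$.

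\begin{lemma}\label{entropy}
Let $h = h_1 + \cdots + h_n$ be a sum of vectors.

(i) $0 \leq \Gamma(h_1,\dots,h_n) \leq \sum_i \|h_i\| \log(\|h\|/\|h_i\|) \leq \|h\|\log n$, where zero vectors contribute $0$ to the sum.

(ii) For fixed $n$, $\Gamma$ is uniformly continuous in norm on bounded sets of $n$-tuples.

(iii) If $h_1 < \cdots < h_n$ and $n \leq \min\supp(h_1)$, then $\Gamma(h_1,\dots,h_n) \leq \|h\|$.
\end{lemma}

\begin{proof}
The lower bound in (i) holds because $\Omega$ is an infimum of additive functions. Let $g_i \in K$ be nearly optimal for $h_i$, with the same support. Testing $h$ against $\sum_i (\|h_i\|/\|h\|) g_i$ gives the upper bound in (i). Testing it against $\frac{1}{2}\sum_i g_i$ gives (iii).

For (ii), let $e = e_1 + \cdots + e_n$ be another sum of vectors. Then
$$\Gamma(h_1 + e_1,\dots,h_n + e_n) - \Gamma(h_1,\dots,h_n) = \Gamma(h,e) + \Gamma(e_1,\dots,e_n) - \sum_i \Gamma(h_i,e_i).$$
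By (i), this tends to $0$ with $\|e\|$, uniformly for bounded $\|h\|$. Two arbitrary tuples can both be compared with their coordinatewise minimum.
\end{proof}

The next lemma is a version of the estimate for rapidly increasing sequences used in \cite{Schlumprecht} and \cite{OS}.

\begin{lemma}\label{rapid}
Let $M > 0$. Let $h_{j,s}$, for $1 \leq j \leq n$ and $1 \leq s \leq m_j$, be nonzero vectors which increase with respect to $<$ in the lexicographic order of their indices. Suppose
$$\|h_{j,s}\| \leq \frac{2M}{n m_j} \quad \text{for all } j,s, \qquad m_{j+1} \geq n \cdot \max\supp(h_{j,m_j}) \quad \text{for } j < n.$$
If $h$ is their sum, then $\Gamma((h_{j,s})_{j,s}) \geq \|h\| - 8M/n$.
\end{lemma}

\begin{proof}
Let $I_{j,s}$ be the smallest interval containing $\supp(h_{j,s})$. Call $(j,s)$ \textit{bad} for $g \in K_0$ if $2(g \res I_{j,s}) \notin K_0$. The claim is that the norms $\|h_{j,s}\|$ over the bad pairs add up to at most $4M/n$.

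This is clear if $g$ is $0$ or a unit vector, since then at most one pair is bad. Otherwise $g = \frac{1}{2}(g_1 + \cdots + g_q)$ with $q \leq \min\supp(g)$. The interval of a bad pair meets the supports of two different $g_l$, so there are fewer than $q$ bad pairs. Suppose there is one, and let $j_0$ be least so that $\supp(g)$ meets some $I_{j_0,s}$. No pair with $j < j_0$ is bad. The pairs with $j = j_0$ contribute at most $2M/n$. For $j > j_0$ one has $m_j \geq nq$, so the bad pairs with first coordinate $j$ contribute at most $2M/n^2$. This proves the claim.

Now let $g \in K$, written as a convex combination of members of $K_0$. Let $\lambda_{j,s}$ be the total coefficient of the members for which $(j,s)$ is bad. By the claim, $\sum_{j,s} \lambda_{j,s}\|h_{j,s}\| \leq 4M/n$. By convexity, $g \res I_{j,s}$ belongs to $\frac{1}{2}(1 + \lambda_{j,s})K$. Hence
$$\sum_i h_{j,s}(i)\log\frac{1}{g(i)} \geq \Omega(h_{j,s}) + \|h_{j,s}\|\log\frac{2}{1 + \lambda_{j,s}} \geq \Omega(h_{j,s}) + \|h_{j,s}\|(1 - 2\lambda_{j,s}).$$
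Sum over $(j,s)$ and take the infimum over $g$.
\end{proof}

\begin{definition}
Let $f : \omega \to [0,\infty)$ and $F(i) = \sum_{l < i} f(l)$. For a bounded real interval $J$, let $f[J](i)$ be the length of $J \cap [F(i),F(i+1))$. Thus $f[J]$ is the part of $f$ whose cumulative weight lies in $J$.

For a nonzero vector $h$, let $\Gamma_n(h) = \Gamma(h[J_1],\dots,h[J_n])$, where $J_1,\dots,J_n$ divide $[0,\|h\|)$ into $n$ intervals of equal length.

Suppose $f$ is a vector or has infinite sum. For integers $N,n \geq 1$ and real $t \geq 0$ with $t + 1/N \leq \sum f$, let
$$a^f_{N,n}(t) = \Gamma_n\big(f[[t,t + 1/N)]\big).$$
\end{definition}

The norm of $f[J] - f[J']$ is at most the length of $J \triangle J'$. So by Lemma \ref{entropy}, for fixed $N$ and $n$ the functions $a^f_{N,n}$ are uniformly bounded and uniformly equicontinuous.

\begin{lemma}\label{perturbation}
Suppose $f,f' : \omega \to [0,\infty)$ tend to $0$, have infinite sum, and satisfy $\|f' - f\| < \infty$. Let $\tau = \sum_i (f'(i) - f(i))$. Then $a^{f'}_{N,n}(t + \tau) - a^f_{N,n}(t) \to 0$ as $t \to \infty$.
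\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the partial sums, and define $i(t)$ by $F(i(t)) \leq t < F(i(t) + 1)$. As $t \to \infty$, both $F(i(t)) - t$ and $F'(i(t)) - (t + \tau)$ tend to $0$. So, uniformly for $t' > t$, the vectors $f[[t,t')]$ and $f'[[t + \tau,t' + \tau)]$ are within $o(1)$ of the restrictions of $f$ and $f'$ to $[i(t),i(t'))$. These restrictions are within $o(1)$ of each other. Apply Lemma \ref{entropy}(ii).
\end{proof}

Fix sets $V_k$ as in Fact \ref{E2 structure}. A \textit{block} is the restriction of $i \mapsto \frac{1}{i+1}$ to a nonempty finite union of the $V_k$. An \textit{$N$-sequence} is a sequence of blocks $h_k$ with $\min\supp(h_k) \to \infty$ and $\|h_k\| \to 1/N$. Such sequences exist for each $N \geq 1$.

Since $\mu(V_k) \to 0$, the late terms of an $N$-sequence can be split into $n$ blocks $h_k^1 < \cdots < h_k^n$ so that each $(h_k^j)_k$ is an $Nn$-sequence. For any such splitting, Lemma \ref{entropy}(ii) gives
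\begin{equation}\label{splitting}
\Gamma_n(h_k) - \Gamma(h_k^1,\dots,h_k^n) \to 0.
\end{equation}

\begin{lemma}\label{oscillation}
There are $N,n \geq 1$ and two $N$-sequences along which $\Gamma_n$ converges to different limits.
\end{lemma}

\begin{proof}
Suppose not. Since $\Gamma_n$ is bounded along $N$-sequences, it converges along all of them to a single number, which will be written $d(N,n)/N$. By Lemma \ref{entropy} and (\ref{splitting}), $0 \leq d(N,n) \leq 1$.

The value of $\Gamma$ on $nm$ vectors arranged in $n$ groups is its value on the $n$ group sums plus its values on the individual groups. So (\ref{splitting}) yields
$$d(N,nm) = d(N,n) + d(Nn,m).$$
In particular, $d(N,m) = d(1,Nm) - d(1,N)$. Choose $N$ with $d(1,N) > \sup_{N'} d(1,N') - \frac{1}{10}$. Then for all $n$ and $m$,
$$d(N,n) < \tfrac{1}{10} \qquad \text{and} \qquad d(Nn,m) \leq d(N,nm) < \tfrac{1}{10}.$$

Let $M = 1/N$ and $n = 32$. For each $k$, construct blocks $h_k^1 < \cdots < h_k^n$ supported above $k$, with norms within $2^{-k}$ of $M/n$, as follows. Let $m_1 = 1$, and once $h_k^{j-1}$ is known let $m_j = n \cdot \max\supp(h_k^{j-1})$. Take $h^j_k$ far enough along an $Nn$-sequence that it splits into $m_j$ successive blocks $h_{j,s}$ with
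$$\|h_{j,s}\| \leq \frac{2M}{nm_j} \qquad \text{and} \qquad \Gamma(h_{j,1},\dots,h_{j,m_j}) < \frac{M}{10n}.$$
This is possible by (\ref{splitting}), because $d(Nn,m_j) < \frac{1}{10}$.

The sums $h_k = \sum_j h_k^j$ form an $N$-sequence. So for large $k$, $\Gamma(h_k^1,\dots,h_k^n) < M/10$, and therefore $\Gamma((h_{j,s})_{j,s}) < M/5$. But Lemma \ref{rapid} bounds the last quantity below by $\|h_k\| - M/4$, which tends to $3M/4$.
\end{proof}

\begin{theorem}\label{E2 theorem}
$(\ZF + \AD)$ $\cantor/E_2$ has neither the $2$-J\'onsson property nor the classical $2$-J\'onsson property.
\end{theorem}

\begin{proof}
Let $f : \omega \to [0,\infty)$ tend to $0$ and have infinite sum. Consider the sets
$$\{t \geq 0 : |a^f_{N,n}(t+1) - a^f_{N,n}(t)| > \gamma\} \qquad (N,n \geq 1, \ \gamma > 0).$$
Say that $f$ \textit{signals} $r$ if each of these sets lies within a bounded distance of $S_r$ and at least one of them is unbounded. By Fact \ref{sparse}, $f$ signals at most one real. By Lemma \ref{perturbation}, summable changes of $f$ do not affect what it signals.

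For $E_2$-inequivalent $u$ and $v$, let $f_{u,v}(i) = |u(i) - v(i)|/(i+1)$. Let $P(\{[u]_{E_2},[v]_{E_2}\})$ be the real signaled by $f_{u,v}$, or $\tilde 0$ if there is none. This is well defined. By Fact \ref{transfer}, it suffices to show that $P[\mathscr{P}^2(Y)] = \cantor$ whenever $Y \approx \cantor/E_2$.

Fix such a $Y$, and take $u$ and $(V_k)$ from Fact \ref{E2 structure}. By Lemma \ref{oscillation}, there are $N$, $n$, and $N$-sequences $(h_k)$ and $(h'_k)$ with $\Gamma_n(h_k) \to \alpha$, $\Gamma_n(h'_k) \to \beta$, and $\alpha \neq \beta$. Let $\hat h_k$ and $\hat h'_k$ be their scalar multiples of norm exactly $1/N$. These have the same limits under $\Gamma_n$. Pass to subsequences so that:
\begin{enumerate}
\item $h_k + h'_k < h_{k+1} + h'_{k+1}$.
\item $\|\hat h_k - h_k\| < 2^{-k}$ and $\|\hat h'_k - h'_k\| < 2^{-k}$.
\item For all $N'$ and $n'$, the function $a^g_{N',n'}$ for $g = \hat h_{k_0} + \cdots + \hat h_{k_N}$ converges uniformly on $[0,1/N]$ as $k_0 < \cdots < k_N$ tend to infinity.
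\end{enumerate}
To obtain (3), use Ramsey's theorem and a diagonalization over the countably many choices of $N'$, $n'$, rational argument, and precision. Equicontinuity makes the convergence uniform.

Fix $r \in \cantor$. Let $b_k = \hat h'_k$ if $k/N \in S_r$ and $b_k = \hat h_k$ otherwise. Let $f = \sum_k b_k$, so that $b_k = f[[k/N,(k+1)/N)]$.

Suppose $t$ is at distance more than $2$ from $S_r$, and let $k = \lfloor Nt \rfloor$. The numbers $a^f_{N',n'}(t)$ and $a^f_{N',n'}(t+1)$ are the values at $t - k/N$ of the corresponding functions for $b_k + \cdots + b_{k+N}$ and $b_{k+N} + \cdots + b_{k+2N}$. All these summands are of the form $\hat h_l$. By (3), the difference of the two numbers tends to $0$ as such $t$ tend to infinity.

On the other hand, as $z \to \infty$ in $S_r$,
$$a^f_{N,n}(z) = \Gamma_n(\hat h'_{Nz}) \to \beta \qquad \text{and} \qquad a^f_{N,n}(z+1) = \Gamma_n(\hat h_{Nz + N}) \to \alpha.$$
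Thus $f$ signals $r$.

Finally let $v = u \triangle \supp(f)$. The classes of $u$ and $v$ are distinct members of $Y$, and $\|f_{u,v} - f\| < \infty$ by (2). So $P$ takes the value $r$ on this pair.
\end{proof}

\section{$\pcantor/E_3$ Has the $2$-J\'onsson Property}\label{E3 section}

The $2$-Mycielski property fails for $E_3$ \cite{CM}, because inequivalent points may share their first columns. This obstacle can be avoided by using a separate notion of genericity for each number of shared columns.

\begin{theorem}\label{E3 theorem}
$(\ZF + \AD)$ $\pcantor/E_3$ has the $2$-J\'onsson property but not the $3$-J\'onsson property.
\end{theorem}

\begin{proof}
Let $X = \pcantor/E_3$. Since $E_0 \leq_\borel E_3 \leq_\borel \Eu$, the negative statement follows from Theorem \ref{main}.

Fix $f : [X]^2_= \to \cantor$. Let $R_m$ be the compact space of pairs $(u,v)$ which agree in all columns below $m$. The map $(u,v) \mapsto f([u]_{E_3},[v]_{E_3})$, extended by $\tilde 0$ on equivalent pairs, is invariant under those finite changes of bits which preserve $R_m$. By Fact \ref{zero one} it has a constant value $r_m$ on a comeager subset of $R_m$. Choose decreasing dense open sets $U_{m,s} \subseteq R_m$, for $s \in \omega$, so that every pair in $\bigcap_s U_{m,s}$ is $E_3$-inequivalent and receives the value $r_m$.

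Construct $0 = L_0 < L_1 < \cdots$ and binary words $b^0_s$, $b^1_s$ on the positions in $[L_s,L_{s+1})$ as follows. Let $m = \col(s)$. The requirements are:
\begin{enumerate}
\item $b_s^0$ and $b_s^1$ agree in the columns below $m$.
\item If $i < 2$ and $\sigma,\tau \in {}^{L_s}2$ agree in the columns below $m$, then every pair in $R_m$ extending $(\sigma{}^\frown b_s^i, \tau{}^\frown b_s^{1-i})$ belongs to $U_{m,s}$.
\end{enumerate}
There are finitely many triples $(i,\sigma,\tau)$. Since $U_{m,s}$ is dense open in $R_m$, they can be handled one after another by extending the two words while preserving (1).

Let $\Phi(x)$ be the concatenation of the words $b_s^{x(s)}$, where $x(s)$ is the bit of $x$ at position $s$. By (1), a difference between $x$ and $y$ at position $s$ produces only finitely many differences between $\Phi(x)$ and $\Phi(y)$, all in columns $\geq \col(s)$. Hence $x \ E_3 \ y$ implies $\Phi(x) \ E_3 \ \Phi(y)$.

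Suppose $x$ and $y$ are inequivalent, and let $m$ be the first column in which they differ infinitely often. Replacing $y$ by an equivalent point, assume that they agree in the columns below $m$. Then $(\Phi(x),\Phi(y)) \in R_m$ by (1). By (2), this pair belongs to $U_{m,s}$ for infinitely many $s$, hence for all $s$. So it is inequivalent and receives the value $r_m$.

Thus $\Phi$ induces an injection of $X$ into itself. If $Y$ is its range, then $f[[Y]^2_=] \subseteq \{r_m : m \in \omega\}$. Apply Fact \ref{transfer}.
\end{proof}

\section{Many Nonsmooth Quotients Have the J\'onsson Property}\label{positive}

The idea of this section is to embed a quotient into itself so that every finite tuple of classes in the image has generic representatives. Both constructions rest on the following lemma.

\begin{lemma}\label{generic enumeration}
Let $C \subseteq \pcantor$ be comeager. There is a nonempty perfect set $Q \subseteq \cantor$ of pairwise $E_0$-inequivalent reals with the following property.

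Let $(A_i : i \in \omega)$ be countable subsets of $[Q]_{E_0}$, each dense in $\cantor$. Suppose that for $i \neq j$, either $[A_i]_{E_0} \cap [A_j]_{E_0} = \emptyset$, or $A_i = A_j$ and this set consists of pairwise $E_0$-inequivalent reals. Then there is an injective sequence $z \in C \cap \prod_i A_i$ whose range includes every set which occurs infinitely often among the $A_i$.
\end{lemma}

\begin{proof}
Let $U_k$ be dense open sets with $\bigcap_k U_k \subseteq C$. Let $C_n$ be the set of $s \in {}^n(\cantor)$ so that, for every $k$, the section $\{z : s{}^\frown z \in U_k\}$ is dense. By the Kuratowski--Ulam theorem, $C_n$ is comeager.

Intersect $C_n$ with its countably many images under finite changes of bits, and remove $E_0$ from the resulting set when $n = 2$. Mycielski's theorem \cite[Theorem 19.1]{Kechris} gives a perfect set $Q$ whose injective tuples lie in these smaller sets. So the points of $Q$ are pairwise inequivalent, and every $n$-tuple of pairwise inequivalent points of $[Q]_{E_0}$ belongs to $C_n$.

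Given $(A_i)$, fix enumerations of these sets. Call a finite injective sequence $s$ with $s(i) \in A_i$ for all $i < |s|$ a \textit{condition}. By the hypothesis, each condition $s$ belongs to $C_{|s|}$. So the section of $U_k$ at $s$ contains a nonempty basic open set. As the $A_i$ are dense, $s$ extends to a condition all of whose infinite extensions lie in $U_k$.

Also, suppose that $A$ occurs infinitely often and that $a \in A$ is not in the range of $s$. Then $s$ extends to a condition which takes the value $a$ at the next index $i$ with $A_i = A$. Meeting these countably many requirements in turn, with conditions of increasing length, produces $z$.
\end{proof}

The set in the next theorem is the quotient of the Friedman--Stanley jump $=^+$ of equality. It contains $\cantor/E_0$ as a subset.

\begin{theorem}\label{countable sets}
$(\ZF + \AD)$ Let $X$ be the set of nonempty countable subsets of $\cantor$. For each $f : [X]^{<\omega}_= \to \cantor$ there is a $Y \subseteq X$ with $Y \approx X$ so that $f[[Y]^{<\omega}_=]$ is countable. In particular, $X$ is J\'onsson.
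\end{theorem}

\begin{proof}
A \textit{pattern} is a pair $(m,p)$, where $m \geq 1$ and $p$ is a finite injective sequence of nonempty subsets of $m$. For an injective sequence of reals $z \in \pcantor$, let
$$F_{m,p}(z) = f(T_0,\dots,T_{|p| - 1}), \qquad \text{where } T_i = \{z(l) : (l \bmod m) \in p(i)\}.$$
For other $z$, let $F_{m,p}(z) = \tilde 0$. This function is invariant under the finitely supported permutations of the indices which preserve residues modulo $m$. Any two basic open sets can be made to depend on disjoint sets of indices by applying such a permutation to one of them. So by Fact \ref{zero one} there is a comeager set $C$ on which each $F_{m,p}$ has a constant value $r_{m,p}$. Take $Q$ for $C$ from Lemma \ref{generic enumeration}.

Fix an injection of $\omega \times \cantor$ into $Q$. Let $\varphi(k,x)$ be the image of $(k,x)$ with its initial bits overwritten by the $k$th finite binary string. For $S \in X$, let $j(S) = \varphi[\omega \times S]$. This is a countable dense set of pairwise $E_0$-inequivalent points of $[Q]_{E_0}$. The map $j : X \to X$ is injective and preserves unions. It sends disjoint sets to sets with disjoint $E_0$-saturations.

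Let $B_0,\dots,B_{n-1} \in X$ be distinct, with $n \geq 1$. Let $H_0,\dots,H_{m-1}$ be the atoms of the algebra which they generate on their union. Write $B_i = \bigcup_{l \in p(i)} H_l$. Apply the lemma with $A_l = j(H_{l \bmod m})$. For the resulting $z \in C$, the set $T_i$ is exactly $j(B_i)$. Hence
$$f(j(B_0),\dots,j(B_{n-1})) = r_{m,p}.$$
There are only countably many patterns, so $Y = j[X]$ is as required. The last statement follows from Fact \ref{transfer}.
\end{proof}

\begin{definition}
Let $(g_n : n \in \omega)$ enumerate the continuous functions from $\cantor$ to $\omega$. Each has finite range. For an equivalence relation $E$ on $\cantor$ and $x,y \in \cantor$, let
$$A^E_{x,y} = \{n : g_n(x) = g_n(y) \Leftrightarrow x \ E \ y\}.$$
A proper filter on $\omega$ is \textit{suitable} for $E$ if it contains all the sets $A^E_{x,y}$.

For a proper filter $\mathcal{F}$ on $\omega$, define $E_0^{\mathcal{F}}$ on $\pcantor$ by $u \ E_0^{\mathcal{F}} \ v$ if and only if the set of $n$ for which the $n$th columns of $u$ and $v$ are $E_0$-related belongs to $\mathcal{F}$.
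\end{definition}

\begin{fact}\label{filters}
The sets $A^E_{x,y}$ generate a filter suitable for $E$. If $E$ is $\borel$, then some $\borel$ filter is suitable for $E$.
\end{fact}

\begin{proof}
On any finite set of reals, some $g_n$ induces the same partition as $E$. So the sets $A^E_{x,y}$ have the finite intersection property.

If $E$ is $\borel$, these sets form an analytic family. The finite intersection property is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$. By the first reflection theorem \cite[Theorem 35.10]{Kechris} in its dual form, an analytic family with this property is contained in a $\borel$ family with this property. The latter generates an analytic proper filter. Alternate these two steps $\omega$ times and take the union.
\end{proof}

\begin{theorem}\label{cofinal}
$(\ZF + \AD)$ Every equivalence relation $E$ on $\cantor$ reduces continuously to an equivalence relation $E^\infty$ on $\omega \times \cantor$ whose quotient $X$ has the following property. For each $f : [X]^{<\omega}_= \to \cantor$ there is a $Y \subseteq X$ with $Y \approx X$ so that $f[[Y]^{<\omega}_=]$ is countable. In particular, $X$ is J\'onsson.

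If $E$ is $\borel$, then $E^\infty$ can be taken to be $\borel$.
\end{theorem}

\begin{proof}
Identify $\pcantor$ with $\cantor$. Let $E^0 = E$. Given $E^k$, let $\mathcal{F}_k$ be suitable for $E^k$, and let $E^{k+1} = E_0^{\mathcal{F}_k}$. In general, use the generated filters from Fact \ref{filters}. If $E$ is $\borel$ with code $a$, use $\borel$ filters, choosing their codes inside $L[a]$. The required properties of these codes are $\mathbf{\Pi}^1_1$, so they persist to $V$.

Let $E^\infty$ be the disjoint sum of the $E^k$. Write $[x]_k$ for the $E^\infty$-class of $(k,x)$. Constant sequences show that $\cantor/E_0$, and hence $\cantor$, injects into $X$. By Fact \ref{transfer}, only the statement about countable range needs proof.

Fix $f$. For each $p \geq 1$, use a bijection of $p \times \omega$ with $\omega$ to regard a sequence of reals $z \in \pcantor$ as a tuple $(z_0,\dots,z_{p-1})$ of sequences of reals. For $\kappa = (k_0,\dots,k_{p-1}) \in {}^p\omega$, let
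$$F_\kappa(z) = f([z_0]_{k_0 + 1},\dots,[z_{p-1}]_{k_{p-1} + 1})$$
if these classes are distinct, and $F_\kappa(z) = \tilde 0$ otherwise. This function is invariant under finite changes of bits. By Fact \ref{zero one}, there is a comeager set $C$ on which each $F_\kappa$ has a constant value $r_\kappa$. Take $Q$ for $C$ from Lemma \ref{generic enumeration}, and fix an injection $c : {}^3\omega \to Q$.

Define $j : X \to X$ by
$$j([x]_k) = \big[\langle c(k,n,g_n(x)) : n \in \omega\rangle\big]_{k+1}.$$
The sequences associated with $(k,x)$ and $(k,y)$ have $E_0$-related terms exactly on $\{n : g_n(x) = g_n(y)\}$. By suitability, this set belongs to $\mathcal{F}_k$ if $x \ E^k \ y$, and its complement belongs to $\mathcal{F}_k$ otherwise. So $j$ is well defined and injective.

Let $[x_0]_{k_0},\dots,[x_{p-1}]_{k_{p-1}}$ be distinct, and let $\kappa = (k_0,\dots,k_{p-1})$. For $i < p$, put
$$B_i = \{n : g_n(x_i) \neq g_n(x_l) \text{ for all } l \neq i \text{ with } k_l = k_i\}.$$
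By suitability, $B_i \in \mathcal{F}_{k_i}$. Let $e(i,n) = g_n(x_i)$ if $n \in B_i$, and let $e(i,n) = 1 + i + \max g_n$ otherwise. The triples $(k_i,n,e(i,n))$, for $(i,n) \in p \times \omega$, are pairwise distinct. So the $E_0$-classes of the reals $c(k_i,n,e(i,n))$ are pairwise disjoint countable dense subsets of $[Q]_{E_0}$.

Lemma \ref{generic enumeration} gives $z \in C$ so that the $n$th term of $z_i$ is $E_0$-related to $c(k_i,n,e(i,n))$ for all $i$ and $n$. Since $B_i \in \mathcal{F}_{k_i}$, one has $[z_i]_{k_i + 1} = j([x_i]_{k_i})$. Therefore
$$f\big(j([x_0]_{k_0}),\dots,j([x_{p-1}]_{k_{p-1}})\big) = F_\kappa(z) = r_\kappa.$$
There are only countably many $\kappa$, so $Y = j[X]$ is as required.
\end{proof}

Every surjective image of $\cantor$ is in bijection with a quotient of $\cantor$, and every $\borel$ equivalence relation reduces to one on $\cantor$. So the theorem implies the version stated in the introduction.

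\section{Conclusion}\label{conclusion}

The results above determine the J\'onsson property below $\Eu$, but they do not characterize it among all $\borel$ quotients. The following questions remain.

\begin{question}
By Theorem \ref{cofinal}, the $\borel$ equivalence relations with J\'onsson quotients are cofinal under $\leq_\borel$. Are those with non-J\'onsson quotients also cofinal?
\end{question}

\begin{question}
Theorem \ref{main} covers the $K_\sigma$ relations. Can a nonsmooth $F_\sigma$ equivalence relation on a noncompact Polish space have a J\'onsson quotient?
\end{question}

\begin{question}
Does the quotient of the universal countable $\borel$ equivalence relation have the $2$-J\'onsson property?
\end{question}

\begin{question}
Does Theorem \ref{countable sets} extend to the higher Friedman--Stanley jumps of equality?
\end{question}

\end{document}
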